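\documentclass[11pt]{amsart}
\calclayout
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\title[Sharp obstructions to embedding in symplectic 4-manifolds]{Sharp obstructions to embedding connected sums in symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daemi, Lidman and Miller Eismeier proved that the sum $mP\#{-}kO$ of Poincar\'e spheres and reversed octahedral manifolds embeds in no closed symplectic 4-manifold when $m\ge1$ and $k>8m$. We show that the exact range is $k>m$, and prove the corresponding statement for a family of sums of surgeries on the trefoil. We also rule out all definite fillings of $mP\#{-}kO$ when $k>\frac{94}{91}m$, which is optimal for $m\le30$. The main tool is a mod 2 count of instantons with prescribed holonomy between the ends of a cobordism.
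\end{abstract}

\maketitle

\begin{introtheorem}\label{thm:sharp}
Let $m$ and $k$ be integers. The manifold $mP\#{-}kO$ embeds smoothly in a closed symplectic 4-manifold if and only if $m(k-m)\le 0$. In particular, for $m\geq1$ it fails to embed exactly when $k>m$.
\end{introtheorem}

Write $Y_r$ for $(-r)$-surgery on the left-handed trefoil. Then $P=Y_1$, $O=Y_2$ and $T=Y_3$ are the boundaries of the negative-definite $E_8$, $E_7$ and $E_6$ plumbings. A negative multiple denotes a sum of copies with reversed orientation. The first 3-manifolds with no embedding in a closed symplectic 4-manifold were found by Daemi, Lidman and Miller Eismeier \cite{DLM}. They are the manifolds $mP\#{-}kO$ with $m\ge1$ and $k>8m$, and \cite[Remark 1.3]{DLM} predicts that this range can be enlarged. The smallest of those examples has ten summands and $|H_1|=512$. Theorem~\ref{thm:sharp} includes $P\#{-}O\#{-}O$, for which $|H_1|=4$. It follows from a more general statement.

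\begin{introtheorem}\label{thm:general}
Let $c\in\{1,2,3\}$ and $m\ge1$, and let $r_1,\dots,r_m,s_1,\dots,s_n$ be rational numbers with $1\le r_j\le c<s_i$. Then
\[
Y_{r_1}\#\cdots\#Y_{r_m}\#{-}Y_{s_1}\#\cdots\#{-}Y_{s_n}
\]
embeds in a closed symplectic 4-manifold if and only if at most $m$ of the $s_i$ are less than $4$.
\end{introtheorem}

\begin{introcor}\label{cor:spherical}
Let $Y$ be a connected sum of oriented spherical 3-manifolds which has at most three summands, or whose summands are of at most two oriented diffeomorphism types. Then $Y$ embeds in no closed symplectic 4-manifold if and only if one of $\pm Y$ has the form $mY_r\#{-}Y_{s_1}\#\cdots\#{-}Y_{s_k}$, where $k>m\ge1$, the numbers $r,s_i$ lie in $\{1,2,3,\frac72\}$, and $r<s_i$ for all $i$.
\end{introcor}

The examples of \cite{DLM} are obstructed by showing that they bound no definite 4-manifold. We improve that result as well.

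\begin{introtheorem}\label{thm:definite}
Let $m\ge1$. If $k\le m$, then $mP\#{-}kO$ bounds a negative-definite 4-manifold. If $k>m$ and $mP\#{-}kO$ bounds a definite 4-manifold $X$, then
\[
91k\le94m\qquad\text{and}\qquad H_1(X,\partial X;\Z/2)\ne0.
\]
In particular, for $1\le m\le30$ it bounds a definite 4-manifold if and only if $k\le m$.
\end{introtheorem}

Unlike Theorem~\ref{thm:sharp}, this leaves some cases open. We do not decide whether there are definite fillings with $H_1(X,\partial X;\Z/2)\neq0$ when $m\ge31$ and $m<k\le\frac{94}{91}m$.

The proofs have three parts. Section~\ref{sec:top} constructs the embeddings and reduces everything else to statements about negative-definite cobordisms. The point of the reduction is that a definite piece of a symplectic 4-manifold has no first homology beyond that of its L-space boundary, so counts mod 2 become available. Section~\ref{sec:mod2} carries out such a count. It replaces the $d$-invariant argument of \cite{DLM} and produces the sharp bound. Section~\ref{sec:energy} uses the energy of instantons to handle the opposite orientation, and fillings with arbitrary first homology.

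Earlier 3-manifolds without definite fillings appear in \cite{NST,GL}. Instantons mod 2 were applied to definite fillings by Scaduto \cite{Sca} and Fr\o yshov \cite{Fr23}. The work closest to Section~\ref{sec:mod2} is that of Daemi, Liu and Miller Eismeier \cite{DLiM}. They extend Fr\o yshov's invariant $q_3$ to rational homology spheres, and prove $q_3(Y\#P)=q_3(Y)+1$ for integer homology spheres $Y$. Our Proposition~\ref{prop:mod2} is what additivity of their extended invariant would suggest, but its proof uses neither Floer homology nor a connected sum theorem. Section~\ref{sec:energy} combines Fr\o yshov's $u$-map \cite{Fr02} with the energy filtration, in the manner of Daemi's invariant $\Gamma$ \cite{Dae}. That invariant was studied for $mP$ in \cite{ADHLP}.

\section{The topological argument}\label{sec:top}

In this section we deduce the results above from Propositions \ref{prop:mod2}, \ref{prop:strict} and \ref{prop:energy}. Manifolds are smooth and oriented, and 4-manifolds are compact and connected. Negative-definite means $b^+=0$. For a 4-manifold $X$ we put
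\[
H(X)=\operatorname{coker}\big(H_1(\partial X;\Z)\to H_1(X;\Z)\big).
\]

\begin{proposition}\label{prop:cover}
If an L-space $Y$ embeds in a closed symplectic 4-manifold, then one of $\pm Y$ bounds a negative-definite 4-manifold $X$ with $H(X)=0$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.2]{Muk}, an L-space in a closed symplectic 4-manifold $M$ separates, and one of the two sides is negative-definite. Write $M=X\cup_YX'$ with $b^+(X)=0$, so that $b^+(X')>0$. We now use the covering trick of Kotschick, Morgan and Taubes \cite{KMT}. If $H(X)=H_1(M,X')$ is nonzero, it surjects onto $\Z/p$ for some prime $p$. The associated connected cover of $M$ is symplectic and contains $p$ disjoint copies of $X'$. The boundary of one copy is an L-space with $b^+>0$ on both sides, which contradicts the theorem just quoted.
\end{proof}

Let $Y(e;q_1,\dots,q_l)$ be the Seifert space given by surgery on an $e$-framed unknot and on $l$ of its meridians, with coefficients $-1/q_i$. By \cite{Mos}, $Y_6$ is a sum of lens spaces, and
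\begin{equation}\label{eq:seifert}
-Y_r=Y\big({-1};\tfrac12,\tfrac13,\tfrac1{6-r}\big)\qquad(r\ne6).
\end{equation}
For $0<r<5$, it follows that $Y_r$ bounds the negative-definite star-shaped plumbing $X_r$ with central weight $-2$ and legs given by the continued fractions of $2$, $\frac32$ and $\frac{6-r}{5-r}$. All weights are at most $-2$, so $X_r$ is Stein \cite{Gom}. Note that $X_4$ is the $D_5$ plumbing. We write $D$ for the boundary of the negative-definite $D_4$ plumbing. It is the quotient of $S^3$ by the quaternion group.

The following cobordisms are of a well-known kind; compare \cite{OwS}.

\begin{lemma}\label{lem:cob}
Let $r$ and $s$ be positive rational numbers.
\begin{itemize}
\item[(i)] $Y_r$ bounds a simply connected negative-definite 4-manifold.
\item[(ii)] If $r<s$, there is a simply connected negative-definite cobordism $Y_s\to Y_r$.
\item[(iii)] If $r<4$, there is a simply connected negative-definite cobordism $D\to Y_r$.
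\item[(iv)] If $r\le s<5$, then $X_s$ embeds in the interior of a blow-up of $X_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Write a positive rational as $x=[a_1,\dots,a_l]=a_1-1/[a_2,\dots,a_l]$, with $a_1\ge1$ and all other $a_i\ge2$. The \emph{chain of $x$} on a knot consists of the knot and $l-1$ successive meridians, with framings $-a_1,\dots,-a_l$.

Suppose that $x<y=[b_1,\dots,b_{l'}]$. We claim that, after blowing up, the chain of $x$ contains the chain of $y$ together with a further meridian of its last component. If $(b_i)$ is a proper initial segment of $(a_i)$, this is clear. Otherwise $a_i<b_i$ at the first place where the sequences differ. Blow up the $i$th component $b_i-a_i$ times, blow up one of the new meridians $b_{i+1}-1$ times, and continue in this way up to $b_{l'}$. This proves the claim. Applying it to the third leg of $X_r$ gives (iv).

The trace $Z_r$ of the chain of $r$ on the left-handed trefoil proves (i). For $r<s$, the claim embeds $Z_s$ in a blow-up of $Z_r$. The complement is negative-definite and is built from $Y_s$ by 2-handles, one of which is attached along the core of the surgery solid torus. Killing that core kills the peripheral subgroup of the knot group, and hence the whole group. This proves (ii).

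The complement of the $D_4$ plumbing in $X_4$ is a single 2-handle, so its fundamental group is a quotient of $\pi_1(Y_4)$. Composing it with the cobordism $Y_4\to Y_r$ gives (iii).
\end{proof}

\begin{lemma}\label{lem:embed}
\begin{itemize}
\item[(i)] Any connected sum of Stein fillable manifolds and of manifolds $Y_r\#{-}Y_s$ with $0<r\le s<5$ embeds in a closed symplectic 4-manifold.
\item[(ii)] The manifold $-Y_s$ is Stein fillable for $s\ge4$. So is every oriented spherical manifold other than $-Y_1$, $-Y_2$, $-Y_3$ and $-Y_{7/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
From a blow-up of $X_r$, remove $X_s$ and a neighborhood of an arc joining it to the boundary. What remains has boundary $Y_r\#{-}Y_s$. Taking boundary sums, we see that the manifold in (i) embeds in a blow-up of a Stein domain. Stein domains embed in closed symplectic 4-manifolds \cite{LM}, which proves (i).

Lecuona and Lisca \cite{LL} show that an oriented Seifert space which is not Stein fillable has the form $Y(-1;q_1,\dots,q_l)$ with $l\ge3$, $1>q_1\ge\dots\ge q_l>0$ and $q_1+q_2<1$. By \eqref{eq:seifert}, the manifold $-Y_s$ has $q_1+q_2\ge1$ when $4\le s<5$. When $s\ge5$, it is a lens space, a sum of lens spaces, or a Seifert space whose normalized invariant $e$ is not $-1$. Finally, a spherical manifold of the excluded form has three singular fibers, with invariants $\frac12$, $\frac13$ and one of $\frac15,\frac14,\frac13,\frac25$. These are the four manifolds listed.
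\end{proof}

The same four exceptions arise in Choe and Park's study of definite fillings \cite{CP}. The next lemma is the form in which we use Section~\ref{sec:mod2}.

\begin{lemma}\label{lem:count}
Let $r_j\ge1$ and $s_i>0$. Suppose that $Y_{r_1}\#\cdots\#Y_{r_m}\#{-}Y_{s_1}\#\cdots\#{-}Y_{s_n}$ bounds a negative-definite $X$ with $H(X)$ finite of odd order. Then at most $m$ of the $s_i$ are less than $4$.
\end{lemma}

\begin{proof}
Say that $k$ of the $s_i$ are less than $4$. Attaching 3-handles turns $X$ into a negative-definite cobordism $\bigsqcup Y_{s_i}\to\bigsqcup Y_{r_j}$. Using Lemma~\ref{lem:cob}, glue on $D\to Y_{s_i}$ when $s_i<4$, fill in the other $Y_{s_i}$, and glue on $Y_{r_j}\to P$ when $r_j>1$. The added pieces are simply connected and $H_1(P)=0$. So the resulting negative-definite cobordism $W\colon\bigsqcup_kD\to\bigsqcup_mP$ has $H_1(W)=H(X)$. Proposition~\ref{prop:mod2} gives $k\le m$.
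\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call the manifold $Y$. If at most $m$ of the $s_i$ are less than $4$, pair them with distinct $r_j$ and apply Lemma~\ref{lem:embed}.

Suppose now that more than $m$ of the $s_i$ are less than $4$, and that $Y$ embeds. Every $Y_r$ with $r\ge1$ is an L-space \cite{OzS}, and so $Y$ is one. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:count}, the manifold $-Y$ bounds a negative-definite $X$ with $H(X)=0$. Attach 3-handles to get a cobordism $\bigsqcup Y_{r_j}\to\bigsqcup Y_{s_i}$. Using Lemma~\ref{lem:cob}, fill in $Y_{r_j}$ for $j\ge2$, glue on $Y_c\to Y_{r_1}$ if $r_1<c$, and glue on $Y_{s_i}\to Y_c$ for every $i$. We obtain a negative-definite $W\colon Y_c\to\bigsqcup_nY_c$ with $H(W)=0$. Each outgoing boundary component lies in a simply connected part of $W$. This contradicts Proposition~\ref{prop:strict}.
\end{proof}

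\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Reversing orientation replaces $(m,k)$ by $(-m,-k)$, so assume $m\ge0$. If $m=0$ or $k\le0$, the manifold is Stein fillable with one of its orientations, and it embeds. Otherwise apply Theorem~\ref{thm:general} with $c=r_j=1$ and $s_i=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spherical}]
The listed manifolds do not embed, by Theorem~\ref{thm:general} with $c=r$. Conversely, suppose that $Y$ does not embed. Then neither of $\pm Y$ is Stein fillable. By Lemma~\ref{lem:embed}(ii), $Y$ has summands $Y_r$ and $-Y_s$ with $r,s\in\{1,2,3,\frac72\}$.

If there are no other types of summand, we may assume $Y=mY_r\#{-}kY_s$ with $r\le s$. Lemma~\ref{lem:embed}(i), applied to one of $\pm Y$, excludes $r=s$. Theorem~\ref{thm:general} then gives $k>m$.

Otherwise $Y=Y_r\#{-}Y_s\#M$. If both of $\pm M$ were Stein fillable, Lemma~\ref{lem:embed}(i) would apply to one of $\pm Y$. So, after reversing orientation and renaming if necessary, $Y=Y_r\#{-}Y_s\#{-}Y_t$ with $r,s,t$ in the same set and $s\le t$. If $s\le r$, then $-Y=(Y_s\#{-}Y_r)\#Y_t$ embeds. Hence $r<s$.
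\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definite}]
By Lemma~\ref{lem:cob}, each of $P$, $O$ and $P\#{-}O$ bounds a negative-definite manifold. This settles the case $k\le m$. For $m\geq1$ there is no positive-definite filling, by \cite[Proposition 2.1]{DLM}. If $k>m$ and $X$ is a negative-definite filling, Proposition~\ref{prop:energy} gives $91k\le94m$, and Lemma~\ref{lem:count} gives $H(X)\otimes\Z/2\ne0$. Finally, $91(m+1)>94m$ when $m\le30$.
\end{proof}

\section{The mod 2 argument}\label{sec:mod2}

In this section we prove the inequality responsible for the sharp range.

\begin{proposition}\label{prop:mod2}
If $W\colon\bigsqcup_kD\to\bigsqcup_mP$ is a negative-definite cobordism with $H_1(W;\Z/2)=0$, then $k\le m$.
\end{proposition}

We begin with an outline. Sections \ref{sec:cyl} and \ref{sec:moduli} assemble the gauge theory, and the proof is in Section~\ref{sec:details}.

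\begin{proof}[Sketch of proof]
Suppose that there are $m+1$ incoming ends $D_0,\dots,D_m$ and $m$ outgoing ends $P_1,\dots,P_m$. As in \cite{DLM}, gluing the smallest instanton on $\R\times D_0$ to the flat reducibles on $W$ gives an odd number of ends of a 1-dimensional moduli space. This is not yet a contradiction, because an instanton can leave through some $P_j$.

We cancel those ends against the ends of a second moduli space. In it, another instanton enters through $D_j$, and the limit on $P_j$ is irreducible. This space has dimension $4$, and we cut it down to dimension $1$ by prescribing the holonomy from $D_j$ to $P_j$. When the new instanton slides off along $D_j$, the holonomy condition fixes the gluing parameter, and we recover the ends that were to be cancelled. Repeating the construction gives a 1-manifold for each subset of $\{1,\dots,m\}$. All remaining ends are counted by the degree of a holonomy map on $\R\times P$, and that degree is even.
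\end{proof}

\begin{remark}
The hypothesis on $H_1$ cannot be dropped, since $D$ bounds a rational homology ball, namely a disk bundle over $\mathbb{RP}^2$.
\end{remark}

\subsection{Instantons on spherical cylinders}\label{sec:cyl}

We use $SU(2)$-connections, with the conventions of \cite[Section 2.1]{DLM} and \cite{Don02}. A connection $A$ with flat limits has topological energy $\kappa(A)=\frac1{8\pi^2}\int\tr(F_A\wedge F_A)$. Its index $\ind(A)$ is that of the ASD operator on exponentially decaying forms. The limits determine $\kappa$ mod $\Z$, and they determine $\ind-8\kappa$. Energy is additive under gluing. The index is additive too, once the dimension of the stabilizer of the intermediate flat connection is added.

The manifolds $D,T,O,P$ are the links $S^3/\Gamma$ of $\mathbb C^2/\Gamma$, for subgroups $\Gamma\subset SU(2)$ of orders $8,24,48,120$. We give them round metrics. All flat connections are then nondegenerate, and all instantons on the cylinders are regular \cite{Aus}, \cite[Lemma 2.9]{DLM}. Let $\theta$ be the trivial connection and let $Q$ be the flat connection given by the inclusion of $\Gamma$. Their twists by $\chi\colon\Gamma\to\{\pm1\}$ are written $\theta_\chi$ and $Q_\chi$. The character tables show the following.
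\begin{itemize}
\item On $D$ and $O$, every flat connection is some $\theta_\chi$ or $Q_\chi$.
\item On $D$, all $Q_\chi$ are equivalent to $Q$. On $T$, $O$ and $P$, this holds only for trivial $\chi$.
\item On $P$, the flat connections are $\theta$, $\alpha=Q$, and the Galois conjugate $\beta$ of $\alpha$.
\end{itemize}
The Chern--Simons invariants of $\alpha$ and $\beta$ are $\frac1{120}$ and $\frac{49}{120}$ \cite{FS}.

A connection on $\R\times S^3/\Gamma$ from $\rho$ to $\sigma$ determines a $\Gamma$-equivariant bundle $E$ over $S^4=\mathbb H\cup\{\infty\}$, with $E_0=\rho$, $E_\infty=\sigma$ and $c_2(E)=|\Gamma|\kappa$. In particular $\kappa\in|\Gamma|^{-1}\Z$. Instantons correspond to invariant instantons on $E$. The next lemma is known \cite{Aus,FS}.

\begin{lemma}\label{lem:basic}
Up to translation, the instantons of energy $1/|\Gamma|$ are one instanton $B_\chi$ from $Q_\chi$ to $\theta_\chi$ for each $\chi$. They have index $1$. On $\R\times P$, a connection from $\beta$ to $\theta$ of energy $\frac{49}{120}$ has index $5$.
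\end{lemma}

\begin{proof}
Since $-1\in\Gamma$, an invariant instanton of charge one is centered at the origin. Up to dilation it is the standard connection on the negative spinor bundle, which has $E_0=Q$ and $E_\infty=\theta$. Any other lift of the action differs from the standard one by a character $\chi$.

By the Atiyah--Bott formula, the index is an average over $\gamma\in\Gamma$. The identity contributes $8c_2(E)-3$, and an element $\gamma\neq1$ of trace $x$ contributes
\[
\frac{x\tr\ad\sigma(\gamma)-2\tr\ad\rho(\gamma)}{2-x}.
\]
For $B_\chi$ every term is $2x+1$, so the average is $1$. Passing from $\alpha$ to $\beta$ adds $384$ at the identity, and a total of $96$ at the elements of orders $5$ and $10$. So the index increases by $480/120=4$.
\end{proof}

We write $B_1$ for $B_\chi$ when $\chi$ is trivial.

Let $SU(2)\times SU(2)$ act on $S^4$ by $(\gamma,g)z=\gamma zg^{-1}$, and let $Q$ and $Q'$ be the standard representations of the two factors. Suppose that a finite group acts on $E$, covering an action on $S^4$ through $SU(2)\times SU(2)$. Let $\cH$ be the equivariant index of the Dirac operator on negative spinors coupled to $E$. Then $\dim\cH=c_2(E)$, and the fixed point formula gives the identity
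\begin{equation}\label{eq:H}
(Q'-Q)\otimes\cH=E_\infty-E_0
\end{equation}
of virtual representations; compare \cite{Aus,Hel}. The sign can be checked on the standard instanton, where $\cH=1$, $E_0=Q$ and $E_\infty=Q'$. If $E$ carries an invariant instanton, the Weitzenb\"ock formula shows that $\cH$ is an actual representation.

For $P$, tensoring with $Q$ is described by the McKay graph. It consists of a chain $R_1,\dots,R_6$ with $R_1=1$ and $R_2=\alpha$, two further vertices $R_3'$ and $R_4'$ joined to $R_6$, and the vertex $\beta$ joined to $R_4'$. Subscripts are dimensions. Consider a connection from $\beta$ to $\alpha$ of energy $\frac25$. Then $(2-Q)\otimes\cH=\alpha-\beta$ and $\dim\cH=48$. The kernel of $2-Q$ is spanned by the regular representation, so the only solution is
\begin{equation}\label{eq:Hba}
\cH=R_1+2(R_2+R_3+R_4+R_5+R_6)+R_3'+R_4'.
\end{equation}

Let $\cN$ be the space of instantons from $\beta$ to $\alpha$ of energy $\frac25$, modulo translation. They have index $4$, and no nonconstant instanton starting at $\beta$ has less energy. So $\cN$ is a closed 3-manifold. Fix frames for the adjoint bundles of $\alpha$ and $\beta$ at a point $y\in P$. Holonomy along $\R\times\{y\}$ defines a map $h\colon\cN\to SO(3)$. Degrees of such maps can be computed from the equivariant ADHM construction \cite{Aus,Hel}. We need only the parity, for which we give a direct proof.

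\begin{lemma}\label{lem:even}
The map $h\colon\cN\to SO(3)$ has even degree.
\end{lemma}

\begin{proof}
The second factor $SU(2)$ acts isometrically on $P$, and hence on $\cN$. Fix $B\in\cN$. Lift it to $\R\times S^3$ and trivialize both limits by parallel frames. Holonomy along the lines $\R\times\{z\}$ gives a map $S^3\to SU(2)$ of degree $\pm c_2(E)=\pm48$. Therefore $g\mapsto h(g^*B)$ is a map $SU(2)\to SO(3)$ of degree $\pm96$. It follows that the stabilizer $G$ of $B$ is finite, that the orbit of $B$ is a component of $\cN$, and that $h$ has degree $\pm96/|G|$ on this component.

Suppose that this number is odd. Then $G$ has a subgroup of order $32$, which is cyclic or generalized quaternion. So $G$ contains an element $g$ of order $16$. Write $x=\tr g=2\cos\vartheta$, where $\vartheta$ is an odd multiple of $\pi/8$.

Having finite order, $g$ fixes $B$ without translation. So it lifts to an automorphism of $E$ of finite order, which preserves the instanton and commutes with $\Gamma$. By Schur's lemma, the lift acts on each of $E_0$ and $E_\infty$ by a sign. Let $t(R)$ be its trace on $\Hom_\Gamma(R,\cH)$. By \eqref{eq:H},
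\[
x\,t(R)-\sum_{S\text{ adjacent to }R}t(S)=
\begin{cases}\pm1&R=\alpha,\beta,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:Hba}, $t(\beta)=0$ and $|t(R_1)|=1$. The equations at $\beta$, $R_4'$ and $R_3'$ give $t(R_4')=\epsilon$, $t(R_6)=\epsilon x$ and $t(R_3')=\epsilon$ for a sign $\epsilon$. Those at $R_6,R_5,R_4,R_3$ then give $t(R_{7-i})=2\epsilon\cos i\vartheta$ for $i=2,\dots,5$. The equation at $R_1$ now implies $|\cos\vartheta|=|\cos5\vartheta|$. But $4\vartheta$ is an odd multiple of $\pi/2$, so $|\cos5\vartheta|=|\sin\vartheta|\ne|\cos\vartheta|$.
\end{proof}

\subsection{Moduli spaces on cobordisms}\label{sec:moduli}

Let $W$ have $b_1(W)=b^+(W)=0$ and cylindrical ends modelled on $D$, $T$, $O$ or $P$. In Section~\ref{sec:energy} we also allow a homology sphere end, carrying a small regular perturbation which vanishes near $\theta$. We rely on three standard facts.

\smallskip
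\noindent(G1) \emph{Transversality.} There are arbitrarily small compactly supported holonomy perturbations, vanishing on reducible connections, for which all irreducible instantons are regular \cite[Section 3]{Kro}, \cite[Theorem 4.37]{Mil}, \cite[Lemma 2.6]{DLM}. We fix a generic one, and use the word instanton for a solution of the perturbed equation.

\smallskip
\noindent(G2) \emph{Reducibles.} A reducible instanton with central limits has $\kappa\ge0$ and index $8\kappa-3$, and it is flat if $\kappa=0$. Gluing $B_1$, on one incoming end, to the flat reducibles with trivial limits produces ends of a 1-dimensional moduli space. Their signed count is $\pm|H(W)|$, since central connections contribute $1$ and the others contribute $2$, all with the same sign. See \cite{Don87} and the proofs of \cite[Lemmas 2.5 and 2.8]{DLM}. (There the ends are assumed to have only two-torsion in $H_1$, so that all reducibles have central limits. No other reducibles will arise below.)

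\smallskip
\noindent(G3) \emph{Compactness and gluing} \cite[Chapters 4 and 5]{Don02}, \cite[Section 3]{Kro}. A sequence $A_i$ in a fixed moduli space has a subsequence which converges to an instanton $A$ on $W$, with $p\ge0$ bubbles in $W$ and a possibly empty broken trajectory with bubbles on each end $e$. We have
\begin{equation}\label{eq:cost}
\ind(A_i)-\ind(A)=\Delta,\qquad\text{where}\quad\Delta=8p+\sum_e\Delta_e .
\end{equation}
The \emph{cost} $\Delta_e$ is the sum of the indices of the nonconstant trajectories on $e$, the dimensions of the stabilizers of the flat connections along which they are glued, and $8$ for each bubble on $e$. It is positive if any energy escapes along $e$, and zero otherwise. Away from the bubbles, convergence holds in $C^0$ on compact sets, and with uniform exponential decay on the ends of cost zero.

If $A$ is irreducible and the only loss is a single trajectory $B$, the nearby instantons are parametrized by neighborhoods of $A$ and $B$ and a large gluing length. There is also a gluing parameter in $SO(3)$ when the intermediate flat connection is central.

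\begin{lemma}\label{lem:cost}
Let $\rho$ and $\rho'$ be the limits of $A_i$ and of $A$ on an end $e$ with $\Delta_e>0$.
\begin{itemize}
\item[(i)] Let $e$ be an incoming copy of $D$ or $O$. Then $\Delta_e$ is a multiple of $4$. If $\rho$ is irreducible and $\Delta_e=4$, the loss is some $B_\chi$ or, only for $O$, a trajectory of index $4$ between irreducibles.
\item[(ii)] Let $e$ be an outgoing copy of $P$. If $\rho=\theta$ and $\Delta_e=1$, the loss is $B_1$. If $\rho=\alpha$, then either $\Delta_e=4$ and the loss is a point of $\cN$, or $\Delta_e\ge7$.
\end{itemize}
\end{lemma}

\begin{proof}
For a connection $B$ on the cylinder with outgoing limit $\sigma$, the number $\ind(B)+\dim\Stab(\sigma)$ is additive under concatenation. It equals $4$ for $B_\chi$. It equals $8\kappa(B)$ when both limits are central, and then $\kappa(B)\in\frac12\Z$ because a central connection is trivial on a double cover. So on $D$ and $O$ this number is always a multiple of $4$. On $D$ there is only one irreducible flat connection, and a path from it to itself has index divisible by $8$. With Lemma~\ref{lem:basic}, this proves (i).

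On $P$, the limits determine the cost mod $8$. For $\rho'=\alpha,\beta,\theta$ it is $1,5,0$ when $\rho=\theta$, and $0,4,7$ when $\rho=\alpha$. The limits and the cost together determine the lost energy, and (ii) follows.
\end{proof}

\subsection{Detailed argument}\label{sec:details}

\begin{proof}[Proof of Proposition~\ref{prop:mod2}]
Suppose that $k>m$. After filling in the surplus ends with $D_4$ plumbings, we may assume that the incoming ends are $D_0,\dots,D_m$. Call the outgoing ends $P_1,\dots,P_m$. Choose disjoint properly embedded lines $\gamma_1,\dots,\gamma_m$, cylindrical on the ends, with $\gamma_j$ running from $D_j$ to $P_j$. Fix frames for the adjoint bundles of the irreducible flat connections at their endpoints. If $A$ has irreducible limits on $D_j$ and $P_j$, its holonomy along $\gamma_j$ is a gauge-invariant element $h_j(A)\in SO(3)$.

For $K\subset\{1,\dots,m\}$ write $h_K=(h_j)_{j\in K}$. By Sard's theorem we can choose $g_1,\dots,g_m\in SO(3)$ so that, for every $K$, the point $g_K=(g_j)_{j\in K}$ is a regular value of $h_K$ on every moduli space where $h_K$ is defined.

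For $J\subset\{1,\dots,m\}$, let $M_J$ be the space of instantons of index $3|J|+1$ with the following limits:
\begin{itemize}
\item $Q$ on $D_0$;
\item $Q$ on $D_j$ and $\alpha$ on $P_j$, for $j\in J$;
\item any central connection on $D_j$ and $\theta$ on $P_j$, for $j\notin J$.
\end{itemize}
These instantons are irreducible, so
\[
N_J=\{A\in M_J: h_J(A)=g_J\}
\]
is a 1-manifold. For $j\notin J$ we also define two 0-manifolds, $L_{J,j}$ and $L'_{J,j}$. Both consist of instantons of index $3|J|$ with $h_J=g_J$, whose limits are as for $M_J$ except on the pair $(D_j,P_j)$. On that pair the limits are a central connection and $\alpha$ for $L_{J,j}$. They are $Q$ and $\beta$ for $L'_{J,j}$.

\smallskip
\emph{Step 1: the possible limits.} Let a sequence in $N_J$ converge as in (G3), with limit $A$ on $W$.

Suppose first that $A$ is reducible. Its limits are central, so $\ind(A)\ge-3$ and $\Delta\le3|J|+4$. By Lemma~\ref{lem:cost}, the end $D_0$ costs at least $4$, and each pair $(D_j,P_j)$ with $j\in J$ costs at least $11$. This leaves one possibility.
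\begin{itemize}
\item[(a)] $J=\varnothing$, the connection $A$ is flat, and the only loss is some $B_\chi$ on $D_0$.
\end{itemize}

Now suppose that $A$ is irreducible. Let $K$ be the set of $j\in J$ for which $D_j$ and $P_j$ have cost zero and no bubble lies on $\gamma_j$. Then $h_K(A)=g_K$, and so $\ind(A)\ge3|K|$. The lines are disjoint and run along different ends. So by Lemma~\ref{lem:cost}, each $j\in J\setminus K$ makes its own contribution of at least $4$ to $\Delta$. Thus
\begin{equation}\label{eq:squeeze}
4|J\setminus K|\le\Delta\le3|J\setminus K|+1.
\end{equation}
Either $K=J$ and $\Delta\le1$, or $J\setminus K=\{j\}$ and $\Delta=4$. If the sequence does not converge in $N_J$, Lemma~\ref{lem:cost} leaves three possibilities.
\begin{itemize}
\item[(b)] The only loss is $B_1$ on $P_j$, for some $j\notin J$, and $A\in L_{J,j}$.
\item[(c)] The only loss is some $B_\chi$ on $D_j$, for some $j\in J$, and $A\in L_{J\setminus\{j\},j}$.
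\item[(d)] The only loss is a point of $\cN$ on $P_j$, for some $j\in J$, and $A\in L'_{J\setminus\{j\},j}$.
\end{itemize}

For a sequence in $L_{J,j}$ or $L'_{J,j}$, the same lower bounds on $\Delta$ hold, and both upper bounds drop by one. This forces $\Delta=0$. Hence these sets are finite.

\smallskip
\emph{Step 2: counting the ends.} Truncate $N_J$ at a large generic gluing length. By Step 1, this gives a compact 1-manifold. We count its boundary points mod 2. In cases (b)--(d) the count is a mod 2 degree of $h_J$ over $g_J$. It can therefore be computed from the uniform limit of $h_J$ as the gluing length tends to infinity. Let $U$ be a small neighborhood of $A$ in its moduli space.

In case (a), the group $H_1(W)$ has odd order and $H_1(D)$ is a 2-group. So every flat reducible has trivial limits, and $H(W)=H_1(W)$. By (G2), the total count is odd.

In case (b), the limiting map is $h_J\colon U\to SO(3)^J$, which is a local diffeomorphism at $A$. Each point of $L_{J,j}$ counts once.

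In case (c), the limit of $A$ on $D_j$ determines $\chi$. Every $\chi$ can occur, because $Q_\chi\cong Q$. The limiting map on $U\times SO(3)$ is
\[
(A',q)\longmapsto\big(h_{J\setminus\{j\}}(A'),\ \mathrm{Hol}_{\gamma_j}(A')\,q\,\mathrm{Hol}(B_\chi)\big).
\]
The second component is a diffeomorphism in $q$. So each point of $L_{J\setminus\{j\},j}$ counts once.

In case (d), the limiting map on $U\times\cN$ is
\[
(A',B)\longmapsto\big(h_{J\setminus\{j\}}(A'),\ h(B)\,h_j(A')\big).
\]
Its degree is even by Lemma~\ref{lem:even}.

Now sum over all $J$. Each set $L_{J,j}$ is counted twice, once in case (b) for $N_J$ and once in case (c) for $N_{J\cup\{j\}}$. Only case (a) remains. We have found a compact 1-manifold with an odd number of boundary points, which is impossible.
\end{proof}

\section{The energy argument}\label{sec:energy}

Two statements remain to be proved.

\begin{proposition}\label{prop:strict}
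Let $Y$ be $T$, $O$ or $P$, and let $W\colon Y\to\bigsqcup_nY$ be a negative-definite cobordism with $H(W)=0$. Then the fundamental group of some outgoing end has nontrivial image in $\pi_1(W)$.
\end{proposition}

\begin{proposition}\label{prop:energy}
Let $m,k\ge1$. If $mP\#{-}kO$ bounds a negative-definite 4-manifold, then $91k\le94m$.
\end{proposition}

The first is a variant of \cite[Proposition 2.1]{DLM}, in the spirit of Taubes's theorem on $P\#{-}P$ \cite{Tau}.

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Write $Y=S^3/\Gamma$ and suppose that all the images are trivial. Energies on $W$ lie in $|\Gamma|^{-1}\Z$, so for a small perturbation every instanton has $\kappa\ge0$. We may also assume that no instanton with $\kappa=0$ has limit $Q$ on an outgoing end. Otherwise, letting the perturbation tend to zero would produce a flat connection with such a limit.

Consider the moduli space with incoming limit $Q$, trivial outgoing limits and energy $1/|\Gamma|$. Its dimension is $1+3-3=1$. A divergent sequence must lose all of its energy to a single trajectory. By Lemma~\ref{lem:basic} this trajectory is $B_1$, since it either starts at $Q$ or ends at $\theta$. The previous paragraph shows that it does not lie on an outgoing end. So it lies on the incoming end. The limit on $W$ then has index $-3$, and is a flat reducible with trivial limits. By (G2), the signed count of all ends is $\pm1$, a contradiction.
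\end{proof}

For Proposition~\ref{prop:energy}, put $\Sigma=mP$. Attach $k$ three-handles to the filling, and do surgery on loops representing a basis of rational first homology. This gives a cobordism $W\colon\bigsqcup_kO\to\Sigma$ with $b_1(W)=b^+(W)=0$. We first use $W$ to produce a broken trajectory on $\Sigma$ of large index and small energy, and then bound the energy of any such trajectory from below.

\subsection{Finding trajectories}

\begin{lemma}\label{lem:chain}
For any metric on $\Sigma$ and any small regular perturbation, there are irreducible critical points $\rho_1,\dots,\rho_k$ on $\Sigma$, together with
\begin{itemize}
\item an instanton of index $0$ on $W$ from $(Q,\dots,Q)$ to $\rho_k$;
\item trajectories of index $4$ from $\rho_i$ to $\rho_{i-1}$, for $2\le i\le k$;
\item a trajectory of index $1$ from $\rho_1$ to $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(C_*,d)$ be the $\Z/8$-graded Floer complex of $\Sigma$ over $\Q$. Trajectories of index $1$ to and from $\theta$ define $\delta\colon C_1\to\Q$ and $\delta'\in C_4$. Let $u\colon C_*\to C_{*-4}$ count trajectories of index $4$, cut down by the first Pontryagin class of the basepoint fibration. Then $\delta d=0$ and $du-ud=\pm2\delta(\cdot)\delta'$ \cite[Section 3.1]{Fr02}. It follows that
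\begin{equation}\label{eq:exact}
\delta u^id\psi=0\qquad\text{for all $i\ge0$ and all $\psi$ of even degree.}
\end{equation}

For a $k$-tuple $x$ of flat connections on $O$, let $\ell(x)$ be the number of irreducible entries. When $\ell(x)\ge1$, let $\phi(x)\in C_*$ be the signed count of instantons of index $0$ on $W$ with incoming limits $x$ and irreducible outgoing limit. By the proof of Lemma~\ref{lem:cost}(i), every connection from $x$ to $\theta$ has index $1$ mod $4$. So $\phi(x)$ has degree $1$ mod $4$.

Count the ends of the 1-dimensional moduli space from $x$ to $\theta$. Those with irreducible limit on $W$ give $\delta\phi(x)$. A reducible limit requires $4\ell(x)\le\Delta\le4$. Using (G2), we obtain
\begin{equation}\label{eq:base}
\delta\phi(x)=0\ \text{ if }\ell(x)\ge2,\qquad\delta\phi(Q,\theta,\dots,\theta)=\pm|H(W)|.
\end{equation}

Next let $\ell(x)\ge2$, and choose $j$ with $x_j=Q_\chi$. Let $x^-$ be the result of replacing $x_j$ by $\theta_\chi$. Let $x'$ be the result of replacing it by the other irreducible flat connection. We claim that
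\begin{equation}\label{eq:u}
u\phi(x)=\pm2\phi(x^-)+\lambda\phi(x')+d\psi
\end{equation}
for some $\lambda\in\Z$ and some $\psi$ of even degree.

This is Fr\o yshov's relation between $u$ and a cobordism map \cite[Section 3.2]{Fr02}, in the presence of extra ends. His proof moves the basepoint along a line, here from the $j$th end to $\Sigma$. Let $M$ be a 4-dimensional moduli space from $x$ to an irreducible critical point. One cuts down $M\times\R$ by the Pontryagin class at the moving basepoint, and counts the ends of the resulting 1-manifold.

We check that no new ends occur. A reducible limit on $W$ would cost at least $4\ell(x)\ge8$, whereas \eqref{eq:cost} allows at most $7$. So the limit is irreducible, $\Delta\le4$, and there are no bubbles. A loss on one of the other incoming ends costs $4$. It leaves an instanton of index $0$ and no further loss, and generically such an instanton misses the codimension four condition for every position of the basepoint.

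The remaining ends are those in Fr\o yshov's proof. On $\Sigma$, trajectories between irreducibles give $u\phi(x)$ and $d\psi$. Here $\psi$ is defined by moduli spaces of dimension $3$, so it has even degree. There is no factorization through $\theta$ on $\Sigma$, since no connection from $x$ to $\theta$ has index $0$. On the $j$th end, Lemma~\ref{lem:cost}(i) leaves two cases. Trajectories of index $4$ give $\lambda\phi(x')$. Factorization through $\theta_\chi$ by $B_\chi$ gives $\pm2\phi(x^-)$, where $2$ is the Pontryagin number of the tautological bundle over the suspension of the space $SO(3)$ of gluing parameters. This proves \eqref{eq:u}.

Put $F_i(x)=\delta u^i\phi(x)$. By \eqref{eq:exact} and \eqref{eq:u},
\[
F_{i+1}(x)=\pm2F_i(x^-)+\lambda F_i(x'),\qquad\ell(x^-)=\ell(x)-1,\quad\ell(x')=\ell(x).
\]
Starting from \eqref{eq:base}, induction on $i$ shows that $F_i(x)=0$ when $\ell(x)\ge i+2$. Hence $F_{\ell-1}(x)=\pm2F_{\ell-2}(x^-)$ for $\ell=\ell(x)\geq2$. We conclude that
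\[
\delta u^{k-1}\phi(Q,\dots,Q)=\pm2^{k-1}|H(W)|\ne0.
\]
Some term in this matrix product is nonzero, and it supplies the required instantons.
\end{proof}

\subsection{Estimating their energy}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $V\colon\bigsqcup_mP\to\Sigma$ be the cobordism built from $m-1$ one-handles. It has a metric of positive scalar curvature with cylindrical ends, round on the copies of $P$ \cite{Gaj}. Give $\Sigma$ the induced metric, and apply Lemma~\ref{lem:chain} to a sequence of perturbations tending to zero.

Along a subsequence, $\rho_k$ converges to a flat connection $\rho$. It is irreducible, because $\theta$ is nondegenerate. Say that $\rho$ restricts to $\alpha$ on $a$ summands and to $\beta$ on $b$ summands, so that
\begin{equation}\label{eq:one}
1\le a+b\le m.
\end{equation}
Since $\pi_1(V)=\pi_1(\Sigma)$, it extends to a flat connection $A_\rho$ on $V$.

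Fix a perturbation far along the subsequence. Let $A$ be the instanton on $W$ given by Lemma~\ref{lem:chain}. Let $B$ be the concatenation of the trajectories, which has index $4k-3$. Let $A'$ be a connection on $V$ close to $A_\rho$, with the same incoming limits and with outgoing limit $\rho_k$. Let $C$ be the result of gluing $A'$ to $B$.

We compare $C$ with a model connection $C_0$ having the same limits. To form $C_0$, glue to the trivial connection on $V$ a copy of $B_1$ on each of the $a$ ends, and a connection from $\beta$ to $\theta$ of energy $\frac{49}{120}$ on each of the $b$ ends. Then $C$ differs from $C_0$ by some number $\nu\in\Z$ of units of instanton charge. By Lemma~\ref{lem:basic},
\[
\kappa(C)=\frac{a+49b}{120}+\nu,\qquad\ind(C)=4a+8b+8\nu-3.
\]

\emph{The energy.} The concatenation of $A$ and $B$ has the same limits and index as the trivial connection on $W$ with $k$ copies of $B_1$ glued on. So $\kappa(A)+\kappa(B)=k/48$. As the perturbation tends to zero, $\kappa(A)\ge-o(1)$ and $\kappa(A')=o(1)$. Both $\kappa(C)$ and $k/48$ lie in $\frac1{240}\Z$, and so
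\begin{equation}\label{eq:two}
a+49b+120\nu\le\tfrac52k.
\end{equation}

\emph{The ASD index.} The space $V$ is homotopy equivalent to a wedge of copies of $P$. So its Euler characteristic is $1-m$, and $H^2(V;\ad\rho)=0$. Over its boundary, the groups $H^0$ with coefficients in $\ad\rho$ have total dimension $3(m-a-b)$, and the groups $H^1$ have total dimension $3(a+b-1)$. The Atiyah--Patodi--Singer formula \cite{APS} gives
\[
\ind(A_\rho)=-\tfrac32(1-m)-\tfrac32(m-a-b)-\tfrac32(a+b-1)=0
\]
on forms with a fixed small rate of exponential decay. The nearby connection $A'$ has the same index on these weighted spaces. Relaxing the rate of decay can only increase the index, so $\ind(A')\ge0$. Since $\ind(C)=\ind(A')+4k-3$, we get
\begin{equation}\label{eq:three}
k\le a+2b+2\nu.
\end{equation}

\emph{The Dirac index.} Let $R$ be a flat $SU(2)$-bundle on $V$ which restricts to $\beta$ on every incoming end. For a connection on $V$ or on one of the cylinders, let $I$ be the index of the Dirac operator on negative spinors, coupled to that connection and to $R$. Positive scalar curvature makes the boundary operators invertible, so $I$ is additive under gluing. It also makes $I$ vanish on flat connections. Hence $I(A')=I(A_\rho)=0$.

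The self-dual curvature of a perturbed trajectory is uniformly small. So the Weitzenb\"ock formula shows that its Dirac operator has no cokernel. Therefore $I(C)=I(B)\ge0$.

On $\R\times P$, the number $I$ is the multiplicity of $\beta$ in $\cH$. This is zero for $B_1$, where $\cH=1$. By \eqref{eq:Hba} it is also zero for a connection from $\beta$ to $\alpha$ of energy $\frac25$. Thus $I(C_0)=0$. Each unit of charge changes $I$ by the rank of $R$, so $I(C)=2\nu$. We conclude that
\begin{equation}\label{eq:four}
\nu\ge0.
\end{equation}

Combining \eqref{eq:one}--\eqref{eq:four},
\[
\tfrac52k\ \ge\ a+49b+96\nu\ =\ 48(a+2b+2\nu)-47(a+b)\ \ge\ 48k-47m.
\]
This is the inequality $91k\le94m$.
\end{proof}

\end{document}
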